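\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\mR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\bB{\mathbf{B}}
\def\bV{\mathbf{V}}
\def\bR{\mathbf{R}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of convergence to an invariant measure\\
for fractional stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gerencs\'er and R\'asonyi on the long-term behaviour
of multidimensional, non-Markovian stochastic volatility models. It rests on averaging
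Girsanov densities over disjoint time intervals, and yields convergence in total variation
under weaker hypotheses. The invariance clause of the original statement needs a correction,
which we supply together with a counterexample.
\end{abstract}

\section{Introduction}

Consider an asset whose log-price obeys
\[
dL_t=\zeta(L_t,V_t)\,dt+V_t\,d\overline W_t,
\]
where the drift $\zeta$ is mean-reverting, $\overline W$ is a Brownian motion and the
volatility $V$ is stationary. In fractional models (see \cite{cr,gjr}) a typical choice is
\begin{equation}\label{vfrac}
V_t=\exp\left(\int_{-\infty}^t \kappa(t-s)\,dB_s\right),
\end{equation}
with a square-integrable kernel $\kappa$ and a two-sided Brownian motion $B$ that is correlated
with $\overline W$. The pair $(L,V)$ is then in general not Markovian.

Gerencs\'er and R\'asonyi \cite{gr} showed that the law of such a system, with any number of
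assets, converges weakly to a limit that does not depend on $L_0$. Their proof has three stages.
A coupling from the past gives a convergence theorem for Markov chains in random environments.
Its minorization hypothesis is then verified by Malliavin calculus, which provides transition
densities, their continuity in the environment and their positivity. An approximation argument
finally leads from dyadic to real times.

Chains in random environments are also treated in \cite{lr,truquet} under drift and minorization
conditions, and rates of convergence are obtained in \cite{lrt,hafouta}. These works are set in
discrete time. Short convergence proofs for ordinary Markov chains, such as \cite{ks,forre},
start from a given invariant law. We know of no simplification of the continuous-time proof
in \cite{gr}.

The present paper dispenses with all three stages. Take two solutions driven by the same noise.
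On any interval $[k,k+1]$ the first can be steered into the second, so a Girsanov density $M_k$
turns the terminal law of the second into that of the first. The same is then true of the
average of $M_0,\ldots,M_{n-1}$. The intervals are disjoint, so the $M_k-1$ are martingale
differences and this average is close to $1$. Apart from this observation we need only a
time-averaged first moment bound. One argument covers both main theorems of \cite{gr}. It gives
convergence in total variation, and it needs no differentiability of the drift, no exponential
moments and no integrability of $L_0$.

The ingredients have a history. Steering one solution into another is the coupling by change of
measure of \cite{atw,wang}; see \cite{hairer,pr,glm} for related total variation estimates.
Bounding the second moment of an average of likelihood ratios is a familiar device in hypothesis
testing \cite{is}, although we have not seen it applied to successive coupling intervals.
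Adding the noise path to the state, as in \cite{hairer}, and subtracting an Ornstein--Uhlenbeck
process, as in \cite{cf}, are standard, and so are the time averages of Krylov and Bogolyubov.
From \cite{gr} we keep the plan of proving a Cauchy property in total variation without
analysing return times.

One clause of the theorem in \cite{gr} cannot be proved as printed, because it is false. It
asserts invariance as soon as $L_0$ has the right joint law with the volatility and correlation
paths. In general one must also prescribe the joint law with the part of the noise that is
driven by $B$, as the proof in \cite{gr} implicitly does. We prove invariance in this form.
The printed form follows whenever those paths determine that part of the noise, as they do
in \eqref{vfrac}.

Section \ref{results} states the results. The change of measure is carried out in
Section \ref{change}. Section \ref{proofs} completes the proofs and ends with the counterexample.

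\section{Results}\label{results}

We mostly keep the notation of \cite{gr}. Thus $|\cdot|$ is the Euclidean or operator norm,
$A^*$ is the transpose of $A$, and $\cL(\cdot)$ stands for the law. The space $\cW^k$ of
continuous functions $\mR\to\mR^k$ carries the topology of locally uniform convergence. For a
finite signed measure $\mu$, $\|\mu\|_{TV}$ is the supremum of $|\int\phi\,d\mu|$ over
measurable $\phi$ with $|\phi|\le 1$.

Let $B$ be a two-sided $m$-dimensional Brownian motion with completed natural filtration
$(\mathcal G_t)$, and let $(W_t)_{t\ge0}$ be a $d$-dimensional Brownian motion. The volatility
$V_t$ and the correlation $\rho_t$, $t\in\mR$, are continuous processes. Here $V_t$ is an
invertible $d\times d$ matrix, and $\rho_t$ is a $d\times m$ matrix with $I-\rho_t\rho_t^*$
positive definite. Hence
\[
\sigma_t:=V_t\sqrt{I-\rho_t\rho_t^*}
\]
is continuous and invertible. The shifted paths are
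\[
\bB_t:=(B_{t+s}-B_t)_{s\in\mR},\qquad \bV_t:=(V_{t+s})_{s\in\mR},\qquad
\bR_t:=(\rho_{t+s})_{s\in\mR}.
\]
Our $\bB_t$ has the opposite sign to that of \cite{gr}, so that $\bB_0=B$.

\begin{assumption}\label{stationary}
The process $(V,\rho)$ is $(\mathcal G_t)$-adapted, and $(\bV_t,\bR_t)=F(\bB_t)$ for all $t$,
with a measurable map $F$.
\end{assumption}

\begin{assumption}\label{initial}
The initial value $L_0$ is an $\mR^d$-valued random variable, and $W$ is independent of $(L_0,B)$.
\end{assumption}

The vector of log-prices is the continuous process that solves
\begin{equation}\label{sde}
L_t=L_0+\int_0^t\zeta(L_s,V_s)\,ds+N_t,\qquad t\ge0,
\end{equation}
where
\[
N_t:=Z_t+\int_0^t\sigma_s\,dW_s,\qquad Z_t:=\int_0^tV_s\rho_s\,dB_s .
\]
As $N$ does not involve $L$, equation \eqref{sde} is read path by path. This matters because
$L_0$ may depend on the future of $B$, here as in \cite{gr}.

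\begin{assumption}\label{lipschitz}
The function $\zeta$ is continuous, and there is $K>0$ such that
$|\zeta(x,v)-\zeta(y,v)|\le K|x-y|$ for all $x,y\in\mR^d$ and all invertible $v$.
\end{assumption}

\begin{assumption}\label{dissipative}
There are $\alpha,\beta,\xi>0$ and $0<\gamma\le1$ such that
\[
\langle x,\zeta(x,v)\rangle\le-\alpha|x|^{1+\gamma}+\beta(1+|v|^\xi)
\]
for all $x\in\mR^d$ and all invertible $v$. Moreover, $E[|V_0|^\xi+|V_0|^p]<\infty$, where
$p:=1+1/\gamma$.
\end{assumption}

\begin{remark}
These assumptions follow from the hypotheses of either main theorem of \cite{gr}. There
$L_0=l(R,\bV_0,\bR_0)$ for a uniform variable $R$, with $R,B,W$ independent, and $\zeta$ is
locally Lipschitz in $v$ and has two bounded derivatives in $x$. Theorem 2.9 of \cite{gr} takes
$\gamma=1$, so that $p=2$, and requires $E[|V_0|^{\max\{\xi,4\}}+|L_0|^2]<\infty$. Theorem 2.10
of \cite{gr}, in which Assumption \ref{stationary} is tacit, takes $\gamma<1$ and requires
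exponential moments of $|L_0|$ and $|V_0|^{\xi/\gamma}$.
\end{remark}

We can now state the main result.

\begin{theorem}\label{main}
Under Assumptions \ref{stationary}--\ref{dissipative} there is a probability $\pi$ on
$\mR^d\times\cW^m$, not depending on $L_0$, such that
\[
\|\cL(L_t,\bB_t)-\pi\|_{TV}\to0,\qquad t\to\infty.
\]
If $\cL(L_0,\bB_0)=\pi$, then $\cL(L_t,\bB_t)=\pi$ for all $t\ge0$.
\end{theorem}

Let $\mu_\sharp$ be the image of $\pi$ under $(x,b)\mapsto(x,F(b))$, and let $L^\sharp$ denote a
solution with $\cL(L_0^\sharp,B)=\pi$. In the variables of \cite{gr} the theorem reads as follows.

\begin{corollary}\label{cor}
Under the same assumptions, $\|\cL(L_t,\bV_t,\bR_t)-\mu_\sharp\|_{TV}\to0$ as $t\to\infty$,
for every $L_0$. Furthermore, $\cL(L_t,\bV_t,\bR_t)=\mu_\sharp$ for all $t\ge0$ provided that
\begin{equation}\label{inv}
\cL(L_0,\bV_0,\bR_0,Z)=\cL(L_0^\sharp,\bV_0,\bR_0,Z).
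\end{equation}
If the path $Z$ is a.s.\ a measurable function of $(\bV_0,\bR_0)$, then \eqref{inv} is
equivalent to $\cL(L_0,\bV_0,\bR_0)=\mu_\sharp$.
\end{corollary}

\begin{remark}\label{clause}
In \cite{gr} invariance is stated under the sole condition $\cL(L_0,\bV_0,\bR_0)=\mu_\sharp$.
Example \ref{counter} shows that this is not enough. The proof there applies Theorem 3.10 of
that paper to an environment containing the increments of $Z$, and the hypothesis needed for
that step implies \eqref{inv}.

The two conditions agree if $\rho\equiv0$. They also agree for \eqref{vfrac} with $d=m=1$ and
$0\ne\kappa\in L^2(\mR_+)$. Indeed, the Fourier transform of such a $\kappa$ is non-zero almost
everywhere, so by Wiener's theorem the translates of $\kappa$ span a dense subspace of
$L^2(\mR)$. Hence $\bV_0$ determines $B$.
\end{remark}

\section{Changes of measure}\label{change}

Assumptions \ref{stationary}--\ref{dissipative} are in force from now on. All our statements
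concern laws, so we are free to change the probability space. In particular, every probability
on $\mR^d\times\cW^m$ with second marginal $\cL(B)$ is the law of $(L_0,B)$ for some $L_0$
satisfying Assumption \ref{initial}. The facts we use from stochastic calculus can be found in
Chapters IV and VIII of \cite{ry}.

\subsection{The solution map}\label{map}

For each $\omega$, \eqref{sde} is an ordinary differential equation for $L-N$ with a globally
Lipschitz right-hand side. It has a unique solution, given by Picard iteration. The integrands
in $N$ are continuous and adapted, so a fixed sequence of left-point Riemann sums converges to
$N$ locally uniformly, almost surely. These sums are functions of $(B,W)$. Therefore
\[
L_t=\Phi_t(L_0,B,W),\quad t\ge0,\qquad\text{a.s.},
\]
for a measurable map $\Phi$ that does not depend on $L_0$. The convergence of the sums is a
property of $\cL(B,W)$, so the same $\Phi$ solves the equation for every driving pair with
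this law.

One such pair is $(\bB_s,W_{s+\cdot}-W_s)$, which gives
$L_{s+t}=\Phi_t(L_s,\bB_s,W_{s+\cdot}-W_s)$ a.s. Since $W_{s+\cdot}-W_s$ is independent of
$(L_s,\bB_s)$, we obtain
\begin{equation}\label{markov}
\cL(L_{s+t},\bB_{s+t})=\cL(L_s,\bB_s)\,Q_t,\qquad s,t\ge0,
\end{equation}
where the Markov kernel $Q_t$ sends $(x,b)$ to the law of $(\Phi_t(x,b,W),\,b_{t+\cdot}-b_t)$.

\subsection{Averaging Girsanov densities}

Let $(\cH_t)_{t\ge0}$ be the usual augmentation of the filtration generated by $L_0$, the
\emph{whole} path $B$, and $W$ up to time $t$. Then $W$ is an $(\cH_t)$-Brownian motion, while
$V$, $\sigma$ and $Z$ are $\cH_0$-measurable. Being a limit of Riemann sums, $\int\sigma\,dW$
is unchanged by this enlargement. For progressively measurable $u$ with
$\int_0^\infty|u_s|^2ds<\infty$ put
\[
\mathcal E(u):=\exp\left(-\int_0^\infty\langle u_s,dW_s\rangle
-\frac12\int_0^\infty|u_s|^2\,ds\right).
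\]
By Novikov's criterion, $E[\mathcal E(u)]=1$ if $\int_0^\infty|u_s|^2ds$ is bounded. By
Girsanov's theorem, whenever $E[\mathcal E(u)]=1$ the process $W+\int_0^\cdot u_s\,ds$ is an
$(\cH_t)$-Brownian motion under $\mathcal E(u)\,dP$.

Let $X$ be the solution of \eqref{sde} with $X_0=0$. Define
\[
\pi_t:=\cL(X_t,\bB_t),\qquad D_t:=L_t-X_t,\qquad
\Lambda_k:=\int_k^{k+1}|\sigma_s^{-1}|^2\,ds,\qquad c_k:=(K+1)^2|D_k|^2\Lambda_k .
\]
Note that $c_k$ is finite and $\cH_k$-measurable. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For every integer $n\ge1$, every $t\ge n$ and every $r>0$,
\[
\|\cL(L_t,\bB_t)-\pi_t\|_{TV}\le\sqrt{\frac{e^r}{n}}+\frac2n\sum_{k=0}^{n-1}P(c_k>r).
\]
\end{lemma}

\begin{proof}
Fix $k\in\{0,\ldots,n-1\}$ and pass from $L$ to $X$ during $[k,k+1]$:
\[
\tilde L_s:=\begin{cases}
L_s,& s\le k,\\
X_s+(k+1-s)D_k,& k\le s\le k+1,\\
X_s,& s\ge k+1.
\end{cases}
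\]
This continuous process starts from $L_0$ and solves \eqref{sde} with $W$ replaced by
$\tilde W:=W+\int_0^\cdot u_s\,ds$, where
\[
u_s:=1_{(k,k+1]}(s)\,\sigma_s^{-1}\big[\zeta(X_s,V_s)-\zeta(\tilde L_s,V_s)-D_k\big].
\]
Assumption \ref{lipschitz} gives $\int_0^\infty|u_s|^2ds\le c_k$.

Put $M_k:=\mathcal E(u)$, which is $\cH_{k+1}$-measurable. If $c_k$ is bounded on $A\in\cH_k$,
then Novikov's criterion applies to $1_Au$ and to $2\cdot1_Au$. It gives
$E[1_A\mathcal E(u)]=E[1_A\mathcal E(2u)]=P(A)$. Since $M_k^2\le e^{c_k}\mathcal E(2u)$, it
follows that
\begin{equation}\label{mk}
E[M_k\mid\cH_k]=1,\qquad E[M_k^2\mid\cH_k]\le e^{c_k}.
\end{equation}
The probability $M_k\,dP$ agrees with $P$ on $\cH_0$ and makes $\tilde W$ an $(\cH_t)$-Brownian
motion. Under it, $(L_0,B,\tilde W)$ therefore has the law that $(L_0,B,W)$ has under $P$. By
Subsection \ref{map}, $X_t=\tilde L_t=\Phi_t(L_0,B,\tilde W)$ a.s. Hence, for every bounded
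measurable $\phi$,
\[
E[\phi(L_t,\bB_t)]=E[M_k\,\phi(X_t,\bB_t)].
\]

The left-hand side does not depend on $k$. Averaging over $k$, we get
\[
\|\cL(L_t,\bB_t)-\pi_t\|_{TV}\le E\left|\frac1n\sum_{k=0}^{n-1}(M_k-1)\right|.
\]
By \eqref{mk}, the variables $(M_k-1)1_{\{c_k\le r\}}$ are martingale differences with second
moments at most $e^r$. They are orthogonal, so their average has $L^2$-norm at most
$\sqrt{e^r/n}$. For the remaining terms, \eqref{mk} gives
$E[|M_k-1|1_{\{c_k>r\}}]\le2P(c_k>r)$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

The letter $C$ denotes constants that may depend on the model, but not on $L_0$ or on time.
We begin with the only use of mean reversion.

\begin{lemma}\label{moment}
For all $t\ge0$, $\ \int_0^tE|L_s|\,ds\le C(t+E[|L_0|^2])$.
\end{lemma}

\begin{proof}
In the filtration generated by $(\mathcal G_t)$ and $W$, the process $N$ is a continuous local
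martingale with quadratic covariation $\int_0^tV_sV_s^*\,ds$. Let $U_t:=\int_0^te^{s-t}\,dN_s$,
so that $dU_t=-U_t\,dt+dN_t$. As $p\ge2$ and $V$ is stationary, the Burkholder--Davis--Gundy
and Minkowski inequalities give
\[
E[|U_t|^p]\le C\,E\left[\left(\int_0^te^{2(s-t)}|V_s|^2\,ds\right)^{p/2}\right]
\le C\,E[|V_0|^p].
\]
The process $Y:=L-U$ has differentiable paths, with $Y_t'=\zeta(Y_t+U_t,V_t)+U_t$. By
Assumptions \ref{lipschitz}, \ref{dissipative} and Young's inequality with the conjugate
exponents $1+\gamma$ and $p$,
\[
\frac{d}{dt}|Y_t|^2\le2\langle Y_t,\zeta(Y_t,V_t)\rangle+2(K+1)|Y_t||U_t|
\le-\alpha|Y_t|^{1+\gamma}+C(1+|V_t|^\xi+|U_t|^p).
\]
Integrating and taking expectations,
$\alpha\int_0^tE[|Y_s|^{1+\gamma}]\,ds\le E[|L_0|^2]+Ct$. The claim follows because
$|L_s|\le2+|Y_s|^{1+\gamma}+|U_s|^p$.
\end{proof}

The two lemmas combine to show that the initial value is forgotten, with an error that depends
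on $L_0$ only through its tail.

\begin{lemma}\label{forget}
There is a function $\delta$, not depending on $L_0$, such that $\delta(t)\to0$ as
$t\to\infty$ and
\[
\|\cL(L_t,\bB_t)-\pi_t\|_{TV}\le2P(|L_0|^2>t)+\delta(t),\qquad t\ge1.
\]
\end{lemma}

\begin{proof}
Replacing $L_0$ by $0$ on $\{|L_0|^2>t\}$ changes the solution only on that event, and this
accounts for the first term. So assume $|L_0|^2\le t$, and let $n:=\lfloor t\rfloor\ge t/2$.

The noise cancels in $D=L-X$, so $|D_s'|\le K|D_s|$. Gr\"onwall's lemma, run backwards in time,
gives $|D_k|\le e^K|D_s|$ for $s\in[k,k+1]$. By Lemma \ref{moment}, applied to $L$ and to $X$,
\[
\frac1n\sum_{k=0}^{n-1}E|D_k|\le\frac{e^K}{n}\int_0^t(E|L_s|+E|X_s|)\,ds\le C.
\]
Let $a>0$ and $r:=(K+1)^2a^3$. If $c_k>r$, then $|D_k|>a$ or $\Lambda_k>a$. Each $\Lambda_k$
has the law of $\Lambda_0$. By Lemma \ref{key} and Markov's inequality we may thus take
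\[
\delta(t):=\inf_{a>0}\left\{\sqrt{\frac{\exp((K+1)^2a^3)}{\lfloor t\rfloor}}
+\frac{2C}{a}+2P(\Lambda_0>a)\right\}.
\]
This tends to $0$ because $\Lambda_0<\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $T>0$ let $\bar\pi_T:=\frac1T\int_0^T\pi_s\,ds$. Its second marginal is $\cL(B)$, so it can
serve as the law of $(L_0,B)$. For this initial value $E|L_0|\le C$, by Lemma \ref{moment}
applied to $X$. By \eqref{markov}, the law at time $t$ is then
$\bar\pi_TQ_t=\frac1T\int_t^{T+t}\pi_s\,ds$, which is within $2t/T$ of $\bar\pi_T$.
Lemma \ref{forget} and Markov's inequality yield
\[
\|\bar\pi_T-\pi_t\|_{TV}\le\frac{2t}{T}+\eta(t),\qquad
\eta(t):=\frac{2C}{\sqrt t}+\delta(t),\qquad t\ge1.
\]
Use this at two times $s,t\ge1$ and let $T\to\infty$. The result is
\[
\|\pi_s-\pi_t\|_{TV}\le\eta(s)+\eta(t).
\]
Since $\eta(t)\to0$, the laws $\pi_t$ converge in total variation to a probability $\pi$. By
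Lemma \ref{forget}, so do the laws $\cL(L_t,\bB_t)$, for every $L_0$. Finally, Markov kernels
do not increase total variation distances, so
$\pi Q_t=\lim_{s\to\infty}\pi_sQ_t=\lim_{s\to\infty}\pi_{s+t}=\pi$. In view of \eqref{markov},
this is the claimed invariance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Applying the map $(x,b)\mapsto(x,F(b))$ to Theorem \ref{main} gives the convergence, and also
$\cL(L_t^\sharp,\bV_t,\bR_t)=\mu_\sharp$ for all $t$. The Riemann sums of $\int\sigma\,dW$ are
functions of $(\bV_0,\bR_0,W)$. As in Subsection \ref{map}, $(L_t,\bV_t,\bR_t)$ is therefore
a.s.\ a fixed measurable function of $(L_0,\bV_0,\bR_0,Z,W)$. By \eqref{inv} and Assumption
\ref{initial}, the law of this vector is unchanged when $L_0$ is replaced by $L_0^\sharp$. This
proves invariance. The last assertion is immediate.
\end{proof}

It remains to justify the correction made in Remark \ref{clause}. In the following model the
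volatility does not see the sign of $B$, whereas the stationary log-price does.

\begin{example}\label{counter}
Let $d=m=1$, $\zeta(x,v)=-x$, $\rho_t\equiv\rho\in(0,1)$ and
\[
V_t=1+\eps(B_t-B_{t-2})^2,\qquad\eps>0.
\]
Extend $W$ to a two-sided Brownian motion independent of $B$, and put
$\overline W:=\rho B+\sqrt{1-\rho^2}\,W$. Then $X_t=\int_0^te^{s-t}V_s\,d\overline W_s$.
Shifting time by $t$ and letting $t\to\infty$ shows that we may take
\[
L_0^\sharp=\int_{-\infty}^0e^sV_s\,d\overline W_s,
\]
a variable with moments of all orders. Choose $L_0=l(R,\bV_0,\bR_0)$, with $R$ uniform and
independent of $(B,W)$, so that $\cL(L_0,\bV_0,\bR_0)=\mu_\sharp$. All hypotheses of Theorem 2.9
of \cite{gr} are satisfied.

Let $G:=(B_1-B_{-1})^2=(V_1-1)/\eps$. As $G$ is a function of $\bV_0$, we have
$E[L_0^2G]=E[(L_0^\sharp)^2G]$. Since $L_1=e^{-1}L_0+X_1$ and
$L_1^\sharp=e^{-1}L_0^\sharp+X_1$, it follows that
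\[
E[(L_1^\sharp)^2G]-E[L_1^2G]=2e^{-1}\big(E[L_0^\sharp X_1G]-E[L_0X_1G]\big).
\]
The law-preserving substitution $(R,B,W)\mapsto(R,-B,-W)$ fixes $L_0$ and $G$ and changes the
sign of $X_1$. Hence $E[L_0X_1G]=0$.

On the other hand, $E[L_0^\sharp X_1G]$ is a polynomial in $\eps$. At $\eps=0$, the pairs
$(L_0^\sharp,B_0-B_{-1})$ and $(X_1,B_1-B_0)$ are independent and centred Gaussian, and the
covariance within each pair is $\rho(1-e^{-1})$. So the constant term of the polynomial is
$2\rho^2(1-e^{-1})^2>0$. For small $\eps>0$ we conclude that
$\cL(L_1,V_1)\ne\cL(L_1^\sharp,V_1)$, and therefore $\cL(L_1,\bV_1,\bR_1)\ne\mu_\sharp$.
\end{example}

\end{document}
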